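\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\begin{document}

\title{Non-spherical instability of Dyonic Black Holes in dilaton $f(R)$-gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study black holes with two charges $Q,P$ in $f(R)$-gravity coupled to a dilaton and two gauge fields. The function $f$ belongs to a ghost-free and tachyon-free class that contains $R+\alpha R^2$ for every $\alpha>0$. We construct extremal and non-extremal solutions for all nonzero charges, as minimizers of the mass. We prove that for every such $f$ and every $Q$ these black holes have exponentially growing normalizable modes once $|P/Q|$ is small. The instability reaches any prescribed number of multipoles $\ell\ge1$. It extends from extremality up to an entropy larger than the extremal one by a factor of order $\ln|Q/P|$. In contrast, the spherical (anti)evaporation proposed earlier for this model is excluded by a nonlinear bound on the horizon radius.
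\end{abstract}

\maketitle

\section{Introduction}

The $U(1)^2$ sector of $\cN=4$ supergravity, a low energy limit of string theory, contains a metric, a dilaton and two gauge fields. Its dyonic black holes \cite{GM} were studied by Kallosh, Linde, Ort\'in, Peet and Van Proeyen (KLOPV) \cite{KLOPV}, and the extremal ones are supersymmetric. It is natural to ask whether they remain stable when the Einstein--Hilbert term is replaced by a function $f(R)$.

Addazi \cite{Addazi} argued that they do not, and that the extremal horizon radius explodes or collapses. This adapted the antievaporation of Bousso and Hawking \cite{BH}, in the classical form given by Nojiri and Odintsov \cite{NO}. A higher-dimensional version is in Ref.~\cite{Fang}. These calculations use spherical perturbations of a near-horizon geometry, and do not produce a normalizable mode of an asymptotically flat black hole. Kolanowski \cite{Kol} questioned the use of such geometries in the Bousso--Hawking setting. Moreover, as we show below, the KLOPV fields with unequal charges do not solve the $f(R)$ equations.

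The results on complete exteriors point towards stability. Singly charged dilaton black holes are mode stable in Einstein gravity \cite{HW,PRW}. The scalaron has no growing mode on Reissner--Nordstr\"om black holes in $R+\alpha R^2$ gravity with $\alpha>0$ \cite{Lobo}. Extremal Reissner--Nordstr\"om is nonlinearly stable, in codimension one, under spherical perturbations by a massless scalar \cite{AKU}. Angular instabilities have been found in other theories, such as scalar-Gauss--Bonnet gravity \cite{BS}. We know of none for the present model.

In this paper we show that an exponential instability does exist, and that it is not spherical. We construct the black holes of the model for all nonzero charges (Proposition~\ref{p:exist}) and exclude spherical (anti)evaporation at the nonlinear level (Proposition~\ref{p:sph}). We then derive the action for the coupled perturbations in all multipoles $\ell\geq1$ (Proposition~\ref{p:master}). Our main result, the Theorem of Sec.~\ref{s:inst}, is that the black holes with Wald entropy
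\[
2\pi|PQ|\ \le\ S\ \le\ c\,\pi|PQ|\ln|Q/P|
\]
are unstable when $|P/Q|$ is small. Here $c>0$ does not depend on $f$, and the lower end is the extremal black hole.

The mechanism is the following. The square of the effective dilaton coupling is $f_R=df/dR$. The dilaton gradient sources $f_R$ and drives it to at least order $\ln|Q/P|$ near the black hole. There the dilaton can readjust at almost no cost, so the energy density of the two gauge fields is effectively the product of their strengths. This product is lowered by sliding the two fluxes in opposite directions over the sphere.

We use the mass functional of Refs.~\cite{SW,HS} for the backgrounds. For the perturbations we follow the action method of Refs.~\cite{Moncrief,DST}, with a spatial metric modelled on Bartnik's quasi-spherical form \cite{Bartnik}. Master equations for one scalar and one gauge field are known \cite{JRR,GR}. We need two of each, and derive the system directly.

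\section{Dilaton-$f(R)$-gravity}

\subsection{Action and equations of motion}

With signature $(-+++)$, the model is
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-\hat g}\,\Big[f(\hat R)-2(\partial\phi)^2-e^{-2\phi}F^2-e^{2\phi}\tilde G^2\Big].
\end{equation}
This is the KLOPV action with $\hat R\to f(\hat R)$, which is how we read the model of Ref.~\cite{Addazi}. We assume that $f$ is smooth on an open interval containing $[0,\infty)$, with $f_R>0$ and $f_{RR}>0$ there, and that
\begin{equation}\label{H}
f(0)=0,\qquad f_R(0)=1,\qquad 2f>Rf_R\ \ (R>0),\qquad f_R\ge R^{p}\ \ (R\text{ large})
\end{equation}
for some $p>0$. The third condition says that there is no de Sitter vacuum. All the conditions hold for $f=R+\alpha R^2$ with $\alpha>0$.

The KLOPV fields with dilaton charge $\Sigma\neq0$ are not a solution. For them $\hat R=2\Sigma^2r^{-4}+\dots$, with $r$ affine along radial null rays. The null-null field equation would require $\partial_r^2f_R=2(f_R-1)(\partial_r\phi)^2$. Its left side is of exact order $r^{-6}$, while its right side is $O(r^{-8})$.

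Set $e^\sigma=f_R$ and pass to the Einstein frame $g=e^\sigma\hat g$. Let $Q,P$ be the charges of $F,\tilde G$, normalized with the dilaton equal to zero at infinity. By symmetry we take $0<|P|\le|Q|$. We dualize both fields to magnetic ones, and divide them by their charges, so that $F_1,F_2$ have flux $4\pi$. We also shift $\phi$ so that its asymptotic value is $\phi_\infty$, where
\[
\phi_\infty=\tfrac12\ln|Q/P|,\qquad \rho_e^2=2|PQ|.
\]
The Lagrangian for the metric, the gauge fields and $\psi=(\phi,\sigma)$ becomes
\begin{gather}
R-2|\partial\psi|^2-2V(\sigma)-w_1F_1^2-w_2F_2^2,\\
|d\psi|^2=e^{-\sigma}d\phi^2+\tfrac34d\sigma^2,\qquad w_{1,2}=\tfrac12\rho_e^2e^{\pm2\phi},\qquad V=\frac{\hat Rf_R-f}{2f_R^2}\ge0 .\nonumber
\end{gather}
The scalar target is a hyperbolic plane of curvature $-1/3$. The symbols $\langle\,,\rangle$, $\nabla U$, $\nabla^2U$ and the covariant radial derivative $D$ refer to its metric. By \eqref{H}, $V_\sigma=(2f-\hat Rf_R)/2f_R^2$ is positive for $\sigma>0$ and is at most $\mathrm{const}\cdot e^{\sigma/p}$. Also $V_{\sigma\sigma}(0)>0$.

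For static solutions we write
\[
ds^2=-\cN^2dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad \cN=k\sqrt N ,
\]
and, with a prime denoting $d/dr$,
\[
W=w_1+w_2=\rho_e^2\cosh2\phi,\quad U=r^2V+\frac W{r^2},\quad A=rNk,\quad s=r^2|\psi'|^2,\quad n=\frac{r\cN'}{\cN}.
\]
The equations of motion are
\begin{equation}\label{eom}
rk'=sk,\qquad A'=k(1-U),\qquad D(rA\psi')=\tfrac12k\nabla U .
\end{equation}
They imply
\begin{equation}\label{eom2}
(rN)'=1-U-Ns,\qquad 2Nn=1-N-U+Ns,\qquad (An)'=k\Big(\frac W{r^2}-r^2V\Big).
\end{equation}
Horizon radii always refer to $g$, so that a horizon of radius $\rho$ has Wald entropy $\pi\rho^2$.

\subsection{Black hole solutions}

Fix $\rho\ge\rho_e$. Call a pair $(k,\psi)$ on $(\rho,\infty)$ \emph{admissible} if $k\geq0$ is nondecreasing, $k(\infty)=1$, $\psi(\infty)=(\phi_\infty,0)$, and on $\{k>0\}$ the map $\psi$ is locally $H^1$ with $d\ln k\ge r|\psi'|^2dr$ as measures. Define
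\begin{equation}\label{E}
A(r)=\int_\rho^rk(1-U)\,d\tilde r,\qquad
\cE=\rho+\int_\rho^\infty(1-k+kU)\,dr=\lim_{r\to\infty}\big(r-A(r)\big),
\end{equation}
and let $\cM(\rho)=\frac12\inf\cE$. A \emph{ground state} is a minimizer with values in the compact set
\[
\cK=\{\,0\le\phi\le\phi_\infty,\quad \sigma\ge0,\quad \phi^2+3e^\sigma\le\phi_\infty^2+3\,\}.
\]

\begin{proposition}\label{p:exist}
Ground states exist for every $\rho\ge\rho_e$. Each is a smooth, static, asymptotically flat solution on $r>\rho$, with $0<N\le1$ and mass $\cM(\rho)$. If $\rho>\rho_e$, then $r=\rho$ is a regular non-degenerate horizon. If $\rho=\rho_e$, the solution is extremal: it has an infinite throat that tends to $AdS_2\times S^2$ with both radii $\rho_e$ and $\psi=0$. The function $\cM$ is strictly increasing.
\end{proposition}

\begin{proof}
\emph{1. A minimizer exists.} In the half-plane with coordinates $(\phi,\sqrt3e^{\sigma/2})$, clip $\phi$ to $[0,\phi_\infty]$, replace $\sigma$ by $\max(\sigma,0)$, and retract radially onto the disc of radius $(\phi_\infty^2+3)^{1/2}$. None of these maps increases hyperbolic lengths or $U$. So a minimizing sequence can be taken in $\cK$, with the same functions $k$.

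The infimum is finite, as $k=1$ with constant $\psi$ shows. By Helly's theorem a subsequence of the $k$'s converges pointwise. Where the limit is positive, the $\psi$'s converge locally uniformly and weakly in $H^1$, which preserves the inequality for $d\ln k$. The bound $(r-\rho)(1-k)\le\cE$ gives $\mathrm{dist}(\psi(r),\psi(\infty))=O(r^{-1/2})$ uniformly, by Cauchy--Schwarz on dyadic intervals. Hence the limit is admissible, and it is a minimizer by Fatou's lemma.

\emph{2. It solves the field equations.} Where $k(r)>0$, define $N=A/rk$. Let $(\tilde k,\tilde\psi)$ be a \emph{filling} at $r$: a pair on $(\rho,r]$ that obeys the monotonicity conditions above, with $\tilde k(r)=1$ and $\tilde\psi(r)=\psi(r)$. Replacing the minimizer on $(\rho,r)$ by $(k(r)\tilde k,\tilde\psi)$ cannot lower $\cE$. Therefore
\begin{equation}\label{fill}
rN(r)\ \ge\ \int_\rho^r\tilde k\,\big(1-U(\tilde r,\tilde\psi)\big)\,d\tilde r .
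\end{equation}
Taking $\tilde k=0$ on $(\rho,r)$ gives $A\ge0$. Let $r_*\ge\rho$ be the last zero of $A$. For $r>r_*$ we have $k>0$ and $0<rN\le r-r_*$.

Let $\nu=d\ln k-r|\psi'|^2dr\geq0$. Removing a small fraction $\epsilon$ of $\nu$ on a compact interval in $(r_*,\infty)$ changes $\cE$ by $-\epsilon\int A\,d\nu+O(\epsilon^2)$. So $\nu=0$ on $(r_*,\infty)$. Varying $\psi$ by $\zeta$, with $\nu=0$ kept, gives $\delta\cE=\int[k\,dU(\zeta)+2rA\langle\psi',D\zeta\rangle]dr$. Thus \eqref{eom} holds for $r>r_*$, and the solution is smooth there.

\emph{3. $r_*=\rho$.} Suppose $r_*>\rho$. Since $A>0$ beyond $r_*$, there are points $r_i\downarrow r_*$ with $U\le1$. We may assume $\psi(r_i)\to\bar\psi\in\cK$. Either $U(r_*,\bar\psi)<1$, or $U(r_*,\bar\psi)=1$. In the second case $\bar\psi\ne0$, because $r_*>\rho_e$, and so $\nabla U\ne0$. In both cases there is a path from $\bar\psi$ along which $U<1$ on a short interval below $r_*$; in the second case it moves fast enough along $-\nabla U$. With $\tilde k=0$ before that interval, this gives a filling with a positive integral. By continuity and \eqref{fill}, $\liminf N(r_i)>0$. This contradicts $rN\le r-r_*$.

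A ground state for $\rho'>\rho$, extended by $k=0$, is admissible for $\rho$ and has $r_*=\rho'$. It is therefore not a minimizer, and $\cM(\rho)<\cM(\rho')$.

\emph{4. The scalar fluxes.} From $A\le k(r-\rho)$ we get $(k^2)'\ge2|rA\psi'|^2/r(r-\rho)^2$. Since $k\le1$ and $D(rA\psi')$ is bounded, $rA\psi'\to0$ as $r\to\rho$. Integrating \eqref{eom},
\begin{equation}\label{flux}
J:=rAe^{-\sigma}\phi'=\rho_e^2\int_\rho^r\frac{k\sinh2\phi}{\tilde r^2}\,d\tilde r,\qquad
\tfrac32rA\sigma'=\int_\rho^r\big(k\tilde r^2V_\sigma-J\phi'\big)\,d\tilde r .
\end{equation}
In particular $J$ and $\phi$ are nondecreasing.

At infinity $r(1-k)\to0$, so $rN=r-\cE+o(1)$ and the mass is $\cE/2$. The flux $J$ is bounded, so $\phi'=O(r^{-2})$. Since $V_{\sigma\sigma}(0)>0$, comparison with a multiple of $r^{-4}$ in the $\sigma$ equation gives $\sigma=O(r^{-4})$. Then \eqref{flux} gives $\sigma'=O(r^{-2})$.

\emph{5. The horizon.} Let $z$ be proper radial distance. Note that $\cN\to0$ as $r\to\rho$.

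Suppose first that $r=\rho$ lies at finite distance, $z=0$. By \eqref{eom2}, $(r^2\cN_z)_z=(W/r^2-r^2V)\cN$. This is a linear equation with bounded coefficients and $\cN\not\equiv0$, so $\cN\sim\kappa z$ with $\kappa>0$. Equations \eqref{flux} give $\psi_z=O(z)$. Then $(1/k)_z=-r|\psi_z|^2/\cN$ is bounded, so $k(\rho)>0$ and $A$ is comparable to $r-\rho$. Hence $U<1$ at the horizon, which requires $\rho>\rho_e$. Smoothness in $r$ up to $\rho$ follows by bootstrapping the integral forms of \eqref{eom}.

Suppose now that the distance is infinite. Put $d\tau=dz/r$, $a=(\ln\cN)_\tau$ and $h=(\ln r\cN)_\tau$. On the whole line $\tau\in\mathbb R$,
\[
h_\tau=1-2r^2V-h^2,\qquad a_\tau=\frac W{r^2}-r^2V-ha,\qquad a^2+|\psi_\tau|^2=h^2-1+U .
\]
The first equation would blow up at finite $\tau$ unless $|h|\le1$. The third then bounds $a$ and $\psi_\tau$. So as $\tau\to-\infty$ the orbit of this autonomous system stays in a compact set. On any limit orbit $r\equiv\rho$, hence $h=a$. The first two equations give $U=1$, the third gives $\psi_\tau=0$, and the scalar equation gives $\nabla U=0$. Thus $\psi\to0$ and $\rho=\rho_e$.

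Finally $h_\tau=1-h^2+o(1)$. If $h$ did not tend to $1$, it would tend to $-1$, contradicting $\cN\to0$. So $r\to\rho_e$ and $\cN_z/\cN\to1/\rho_e$, which is the stated throat.
\end{proof}

For $|P|=|Q|$ the set $\cK$ is a point, and the ground states are the Reissner--Nordstr\"om solutions. We do not claim that ground states are unique in general; the results below hold for each of them. Nor do we claim that the extremal horizon is smooth, since scalar hair often spoils this \cite{HKS}.

\subsection{Absence of spherical (anti)evaporation}

In a time-dependent spherical spacetime put $N=g^{\mu\nu}\partial_\mu r\,\partial_\nu r$. The apparent horizon on a slice is the outermost sphere with $N=0$.

\begin{proposition}\label{p:sph}
Consider any spherically symmetric solution with charges $Q,P$ and ADM mass $M$. On every asymptotically flat spherical spacelike slice that has an apparent horizon, its radius $\rho$ satisfies
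\[
\rho_e\le\rho\le\rho_M:=\sup\{\rho':\cM(\rho')\le M\}\le2M .
\]
Moreover $\rho_M\to\rho_e$ as $M$ decreases to the extremal mass $\cM(\rho_e)$.
\end{proposition}

\begin{proof}
In null coordinates $x^\pm$ the mass $m=r(1-N)/2$ obeys \cite{Hayward}
\[
2\partial_\pm m=r^2N\,\frac{|\partial_\pm\psi|^2}{\partial_\pm r}+U\,\partial_\pm r .
\]
Outside the horizon $r$ is a coordinate on the slice, and both terms of $dr=\partial_+r\,dx^++\partial_-r\,dx^-$ are positive. Cauchy--Schwarz gives $(rN)'\le1-U-Ns$ along the slice. As $rN$ rises from zero at $\rho$, there are points arbitrarily close to $\rho$ with $U<1$. Hence $\rho\ge\rho_e$.

With $k=\exp(-\int_r^\infty s\,d\tilde r/\tilde r)$ the inequality reads $(rNk)'\le k(1-U)$. Integrating, $2M\ge\cE\ge2\cM(\rho)\geq\rho$. The last assertion follows because $\cM$ is strictly increasing.
\end{proof}

Thus under a spherical perturbation of small energy the horizon radius of an extremal black hole stays close to $\rho_e$ for as long as the solution exists.

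\subsection{Perturbations}

Let $Y$ be a real spherical harmonic of unit norm, with $\ell\ge1$ and $L=\ell(\ell+1)$. We denote by $\bar\nabla$ and $\varepsilon$ the derivative and area form of the unit sphere. We use the even-parity ADM fields
\begin{gather*}
\gamma=u^2dr^2+r^2\Omega_{ab}(d\theta^a+\beta^adr)(d\theta^b+\beta^bdr),\qquad u=\frac{1+\eta Y}{\sqrt N},\qquad\beta=B\,\bar\nabla Y,\\
\psi\to\exp_\psi(\zeta Y),\qquad F_I=\varepsilon+d\big(\chi_I\,\iota_{\bar\nabla Y}\varepsilon\big),
\end{gather*}
with shift vector $ZY\partial_r$ and an arbitrary lapse perturbation. The metric $\Omega$ has area form $\varepsilon$, and its first variation is $2\chi_0(\bar\nabla\bar\nabla Y)^{\rm tracefree}$. For $\ell=1$ the field $\chi_0$ is absent. All amplitudes depend on $(t,r)$. The fields $\chi_1,\chi_2$ displace the two fluxes along the sphere. Define
\begin{gather*}
w_0=\tfrac14(L-2)r^2,\qquad X=\frac2{r^2}\sum_{I=0}^2w_I\chi_I,\qquad j=r\langle\psi',\zeta\rangle,\\
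b=\tfrac12LrB,\qquad \vartheta=\eta-b,\qquad \Lambda=L+2N(n-1).
\end{gather*}
Equations \eqref{eom} and \eqref{eom2} give
\begin{equation}\label{Lambda}
(rk\Lambda)'=k\Big(L-2+Ls+\frac{4W}{r^2}\Big)>0 .
\end{equation}
At the horizon $\Lambda$ tends to $L+1-U\geq L$. Hence $\Lambda>0$ throughout.

\begin{proposition}\label{p:master}
Modulo gauge, the even-parity linearized solutions on a ground state are the solutions of the Lagrangian $T-\Pi$ for $(\zeta,\chi_I)$, where
\begin{align}
T={}&\int\frac{dr}{kN}\Big\{r^2|\dot\zeta|^2+L\sum_{I=0}^2w_I\dot\chi_I^2\Big\},\label{T}\\
\Pi={}&\int k\,dr\,\Big\{r^2N|D\zeta-\eta\psi'|^2+LN\sum_{I=0}^2w_I(\chi_I'-B)^2+L|\zeta|^2+\frac N3\big(s|\zeta|^2+8j^2\big)\nonumber\\
&\quad+\tfrac12\nabla^2U(\zeta,\zeta)+\frac1{r^2}\sum_{I=1}^2\big[L^2w_I\chi_I^2-2L\chi_I\,dw_I(\zeta)\big]+\eta\big[dU(\zeta)-LX-2N(n+2)j\big]\Big\},\label{Pi}
\end{align}
and
\begin{equation}\label{etaB}
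\eta=j-\frac{L(j+X)}\Lambda,\qquad B=-\frac{2(j+X)}{r\Lambda}.
\end{equation}
Suppose that $\Pi\le-\lambda_0^2\,T$, with $\lambda_0>0$ and the dots omitted in $T$, on an $m$-dimensional space of smooth compactly supported fields. Then there are $m$ independent normalizable modes proportional to $e^{\lambda t}$, with $\lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}
\emph{Gauge.} Consider the vector field $\xi^tY\partial_t+\xi Y\partial_r+\xi^\Omega\bar\nabla Y$. It changes the area element of the spheres by the relative amount $(2\xi/r-L\xi^\Omega)Y$, and changes $g_{ta}$ by $(r^2\dot\xi^\Omega-\cN^2\xi^t)\bar\nabla_aY$. If $\xi^\Omega=2\xi/Lr$, then
\[
\delta\eta=\xi'-\frac{N'\xi}{2N},\qquad\delta B=(\xi^\Omega)'+\frac\xi{r^2N},\qquad\delta\zeta=\xi\psi',\qquad\text{so}\qquad\delta(\vartheta-j)=-\frac{\Lambda\xi}{2rN}.
\]
We can therefore fix in turn the area element, the condition $\vartheta=j$, and $g_{ta}=0$. The required vector field is unique and is found without integration. Such a gauge may be imposed in the action without losing equations \cite{MST}.

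\emph{Constraint.} The spheres have mean curvature $H=2(1+bY)/ru$. The squared norm of their tracefree second fundamental form is $\Theta$, with $\oint\Theta\,d\Omega=\frac12NL(L-2)(\chi_0'-B)^2$ to second order. The Gauss curvature of $\Omega$ is $K_\Omega=1+\frac12L(L-2)\chi_0Y+\dots$, and its integral is fixed. The scalar curvature of $\gamma$ and the static energy density $\mu$ are given by
\begin{align*}
r^2uR_\gamma&=2uK_\Omega-2\Delta_\Omega u-2\partial_r(r^2H)+2\,\mathrm{div}(r^2H\beta)+r^2u\big(\tfrac12H^2-\Theta\big),\\
r^2u\mu&=\frac{r^2}u|(\partial_r-\beta)\psi|^2+u\big(|\bar\nabla\psi|^2+r^2V\big)+\sum_{I=1}^2w_I\Big[\frac{u(1-L\chi_IY)^2}{r^2}+\frac{(\chi_I'-B)^2|\bar\nabla Y|^2}u\Big],
\end{align*}
the latter to second order. The lapse perturbation is a Lagrange multiplier for the linearization of $R_\gamma=2\mu$, which is
\[
\Lambda\eta+2rN\vartheta'+(4N+rN')\vartheta-2r^2N\langle\psi',D\zeta\rangle-dU(\zeta)+LX=0 .
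\]
By \eqref{eom}, $2r^2N\langle\psi',D\zeta\rangle+dU(\zeta)=2rNj'+2(1-U)j$. With $\vartheta=j$ the constraint becomes $\Lambda\eta+(L-\Lambda)j+LX=0$. Together with $b=\eta-j$, this is \eqref{etaB}.

\emph{Potential energy.} This is the second-order part of $\int\cN r^2u(\mu-\frac12R_\gamma)\,dr\,d\Omega$, with the background lapse. After integrating $\partial_r(r^2H)$ by parts, the curvature contributes $\int k\,dr$ of
\[
-N\big[(2n+1)\eta^2-2(n+1)\eta b+b^2\big]+LNw_0(\chi_0'-B)^2-\frac{2L\eta w_0\chi_0}{r^2}.
\]
The scalar gradients contribute
\[
r^2N|D\zeta-\eta\psi'|^2+\tfrac13N\big(s|\zeta|^2-j^2\big)-4Nbj+L|\zeta|^2 ,
\]
where the second term comes from the curvature of the target. The potential and the gauge fields contribute
\[
\tfrac12\nabla^2U(\zeta,\zeta)+\eta\,dU(\zeta)+\sum_{I=1}^2\Big[LNw_I(\chi_I'-B)^2+\frac{L^2w_I\chi_I^2-2L\chi_I\,dw_I(\zeta)-2L\eta w_I\chi_I}{r^2}\Big].
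\]
Adding these and setting $b=\eta-j$ gives \eqref{Pi}.

\emph{Kinetic energy.} In an orthonormal frame the extrinsic curvature of the slices is
\begin{gather*}
\cN K_{\hat r\hat r}=\big[\dot\eta-\sqrt N(Z/\sqrt N)'\big]Y,\qquad
2\cN K_{\hat r\hat a}=\Big[r\sqrt N\dot B-\frac Z{r\sqrt N}\Big]\bar\nabla_aY,\\
\cN K_{\hat a\hat b}=-\frac Zr\,Y\delta_{ab}+\dot\chi_0(\bar\nabla_a\bar\nabla_bY)^{\rm tracefree}.
\end{gather*}
The scalar velocity is $(\dot\zeta-Z\psi')Y/\cN$. Insert these, with the electric energy, in the ADM action. The terms quadratic in $Z$ that do not come from $K_{\hat r\hat a}$ cancel after an integration by parts, because $rk'=sk$. What remains is \eqref{T} plus $\int dr/kN$ of
\[
\frac L4\Big(r^2\sqrt N\dot B-\frac Z{\sqrt N}\Big)^2+2rZ\,\partial_t(\eta-j)=\frac L4\Big(r^2\sqrt N\dot B+\frac Z{\sqrt N}\Big)^2 .
\]
So $Z=-r^2N\dot B$, and this term drops out. Since $\Lambda\neq0$, the equation for $\eta$ determines the lapse perturbation algebraically. Every solution of the reduced system therefore lifts to the full one.

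\emph{Spectrum.} The coordinate $x=\int dr/kN$ ranges over $\mathbb R$. Let $q=(r\zeta,\sqrt{Lw_I}\chi_I)$, with $\zeta$ in a parallel orthonormal frame. Then
\[
T=\int|\dot q|^2dx,\qquad\Pi=\int\big(|q_x+\mathsf Aq|^2+q\cdot\mathsf Bq\big)dx
\]
with smooth matrices $\mathsf A,\mathsf B$. Near the horizon, step 5 above shows that $\psi_z$ and $(\cN_z/\cN)\psi_z$ are bounded. Hence $\sqrt Nj$, $Nnj$, $\eta$ and $\sqrt NB$ are $O(|q|)$, and so $\mathsf A=O(\cN)$ and $\mathsf B=O(\cN^2)$.

At infinity \eqref{Lambda} gives $\Lambda\ge\mathrm{const}/r$ for $\ell=1$ and $\Lambda\geq\mathrm{const}$ for $\ell\ge2$. With the decay found in step 4, $\eta=O(|q|/r)$. So $\mathsf A\to0$, and $\mathsf B$ tends to the nonnegative mass matrix of the scalaron.

Thus $\Pi$ defines a self-adjoint operator, bounded below, whose essential spectrum lies in $[0,\infty)$. By the min-max principle it has $m$ eigenvalues $-\lambda^2\le-\lambda_0^2$. The eigenfunctions are smooth and decay exponentially in $|x|$.
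\end{proof}

The modes are not pure gauge, since the gauge is completely fixed. All the reconstruction formulas are local. So they are also excited by initial perturbations that vanish near the horizon and near infinity.

As a check, on Schwarzschild, with $q=r\chi_0$, \eqref{Pi} is proportional to
\[
\int\Big[N\Big(q'-\frac{6Mq}{r^2\Lambda}\Big)^2+\frac{L(L-2)q^2}{r^2\Lambda}\Big]dr,\qquad\Lambda=L-2+\frac{6M}r .
\]
An integration by parts gives Zerilli's potential \cite{Zerilli}.

\subsection{Instability}\label{s:inst}

Let $V_*=\max_\cK V_\sigma$ and $r_1=\rho_ee^{\phi_\infty/2}$. In this subsection $c$ and $C$ are positive constants that do not depend on $f$, $Q$, $P$ or $\rho$.

\begin{lemma}\label{l:N}
For a ground state and $r\ge4\rho$,
\[
N\ge\tfrac1{30},\qquad\int_r^{2r}(U+Ns)\,d\tilde r\le2r,\qquad W\le4r^2 .
\]
Consequently $k$ and $e^\sigma$ vary by at most a factor $C$ on $[r,2r]$.
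\end{lemma}

\begin{proof}
Suppose $U\le1$ at $r$. For $y=\tilde r/r\in[\frac12,1]$ use the filling
\[
\tilde\sigma=\sigma(r),\qquad\tilde\phi=\max\big(0,\phi(r)+2\ln y\big),\qquad\tilde k=y^4,
\]
with $\tilde k=0$ for $y<\frac12$. It is allowed because $\sigma\ge0$. We have $\cosh2\tilde\phi\le y^4\cosh2\phi(r)+1$, so $U(\tilde r,\tilde\psi)\le y^2+\rho_e^2/y^2r^2$. By \eqref{fill},
\[
N\ge\int_{1/2}^1\Big[y^4(1-y^2)-\frac{y^2}{16}\Big]dy>\frac1{30}.
\]
If $U>1$ at $r$, then by \eqref{eom2} $rN$ decreases until the next point with $U=1$, where the bound holds. So it holds at $r$.

Integrating the first equation of \eqref{eom2} gives the second inequality. The third follows from it, as $W$ is nondecreasing. Finally $\int_r^{2r}s\,d\tilde r/\tilde r\le60$, which bounds the variation of $\ln k$ and the length of the path $\psi$.
\end{proof}

\begin{lemma}\label{l:sigma}
If $\phi_\infty\ge C$, $r_1^2V_*\le1$ and $\rho^2\le\rho_e^2\phi_\infty$, then $e^{\sigma(8\rho)}\ge c\,\phi_\infty$.
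\end{lemma}

\begin{proof}
We first show that $\phi$ changes by an amount of order $\phi_\infty$ between $8\rho$ and $r_1/2$. By \eqref{flux}, $J(r)\le\int_\rho^rkW\tilde r^{-2}d\tilde r$. Split this integral at $\tilde r=\sqrt{W(r)}$. The inner part is at most $k(r)\sqrt{W(r)}$ because $A\ge0$. The outer part obeys the same bound because $k$ and $W$ are nondecreasing. So $J\le2k\rho_ee^\phi$. For $r\ge4\rho$ this gives $e^{-\phi}\phi'\le60\rho_ee^\sigma/r^2$. Since $e^\sigma\le1+\phi_\infty^2/3$ on $\cK$,
\[
e^{-\phi(r)}\le e^{-\phi_\infty}+\frac{60\rho_e(1+\phi_\infty^2/3)}r .
\]
Hence $\phi(r_1/2)\ge\frac12\phi_\infty-C\ln\phi_\infty$. On the other hand, $W\le4r^2$ gives $\phi(8\rho)\le C\ln\phi_\infty$.

Now use the second equation of \eqref{flux}, and keep only the interval $[r/2,r]$ in its negative term. By Lemma~\ref{l:N}, for $r\ge8\rho$,
\[
(e^\sigma)'\le7rV_*\,e^\sigma-\frac cr\int_{r/2}^r\tilde r\,\phi'^2\,d\tilde r .
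\]
The integrating factor $\exp(-\frac72r^2V_*)$ lies between $e^{-7/2}$ and $1$ for $r\le r_1$. Integrate from $8\rho$ to $r_1$ and apply Cauchy--Schwarz:
\[
e^{\sigma(8\rho)}\ge c\int_{8\rho}^{r_1/2}r\phi'^2dr\ge c\,\frac{[\phi(r_1/2)-\phi(8\rho)]^2}{\ln(r_1/16\rho)}\ge c\,\phi_\infty .\qedhere
\]
\end{proof}

\begin{theorem}
For all positive integers $\ell_*$ and $m$ there is $c_*>0$, depending only on them, with the following property. Let $f$ satisfy the assumptions stated with \eqref{H}, and let
\begin{equation}\label{cond}
2|Q|^{3/2}|P|^{1/2}\,V_*\le1,\qquad 2|PQ|\le\rho^2\le c_*|PQ|\ln|Q/P| .
\end{equation}
Then every ground state of horizon radius $\rho$ has, for each spherical harmonic with $1\le\ell\le\ell_*$, at least $m$ independent normalizable modes growing as $e^{\lambda t}$. Their rates satisfy $\lambda\ge c_*\,\cN(8\rho)/\rho$.

In particular, for every such $f$ and every $Q\neq0$, the extremal ground states are unstable for all sufficiently small $P\ne0$.
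\end{theorem}

For $f=R+\alpha R^2$ one has $V_*\le1/16\alpha$, so the first condition in \eqref{cond} holds when $|Q|^{3/2}|P|^{1/2}\le8\alpha$. The bound on $\lambda$ says that a static observer at $r=8\rho$ sees an $e$-folding time of at most $\rho/c_*$.

\begin{proof}
The first condition in \eqref{cond} is $r_1^2V_*\le1$. For fixed $f$ and $Q$, $V_*$ grows at most like a power of $\ln|Q/P|$. So this condition holds for small $P$, and the last assertion follows from the first.

If no $c_*$ works, there is a sequence of theories and ground states for which the conclusion fails at a fixed $\ell$, with $c_*\to0$. Use units $\rho=1$ and write $\omega=\rho_e^2\le1$. Since $|PQ|\ln|Q/P|=\omega\phi_\infty$, we have $\omega\phi_\infty\to\infty$. All limits below are taken along this sequence, uniformly on compact subsets of $r\ge8$. By Lemmas~\ref{l:N} and \ref{l:sigma}, and because $V_*\le e^{-\phi_\infty}/\omega$,
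\begin{equation}\label{small}
e^{-\sigma}=o(\omega),\qquad V_*=o(\omega).
\end{equation}

\emph{1. The dilaton tends to zero.} We use a Keller--Osserman argument \cite{KO}. By \eqref{flux}, $(J^2)'=Nk^2e^{-\sigma}\omega(\cosh2\phi)'$. Fix $r_0\ge8$. Integrating and using Lemma~\ref{l:N}, we find on $[r_0,2r_0]$
\[
\phi'^2\ge c(r_0)\,\omega e^{\sigma(r_0)}\big[\cosh2\phi-\cosh2\phi(r_0)\big].
\]
If $\phi(r_0)>0$, then $\phi$ is strictly increasing there, and so
\[
r_0\sqrt{c(r_0)\,\omega e^{\sigma(r_0)}}\le\int_{\phi(r_0)}^\infty\frac{d\phi}{\sqrt{\cosh2\phi-\cosh2\phi(r_0)}} .
\]
The left side diverges by \eqref{small}. The right side is bounded when $\phi(r_0)$ is bounded away from zero. Hence $\phi\to0$.

\emph{2. The scalar gradients are negligible.} Equations \eqref{flux} now give $J\le k\omega\sinh2\phi=o(k\omega)$ and $\sigma'=O(V_*+J\phi/k)=o(\omega)$. Since $r^2e^{-\sigma}\phi'^2=rJ\phi'/A$, we obtain $\int s\,dr=o(\omega)$ on compact intervals. In particular $k/k(8)\to1$. Integrating \eqref{Lambda} over $[r/2,r]$ gives $\Lambda\ge c\,(L-2+\omega/r^2)$.

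\emph{3. A trial field.} Fix $\chi\in C_c^\infty(8,\infty)$ and take
\[
\chi_0=0,\qquad\chi_1=-\chi_2=\chi,\qquad\zeta=L\chi\,\partial_\phi .
\]
Then $j=L\chi J/A$, $X=2\omega\chi\sinh(2\phi)/r^2$ and $dU(\zeta)=LX$ are all $o(\omega)$. By \eqref{etaB}, $\eta$ and $B$ are $o(1)$, and they are $o(\omega)$ if $\ell\ge2$. Thus $w_0B^2=o(\omega)$ for every $\ell$.

Next, $|\zeta|^2=O(e^{-\sigma})$ and $|D\zeta|^2=O(e^{-\sigma}(1+s))$. Also $Nn$ is bounded in $L^1$, by \eqref{eom2} and Lemma~\ref{l:N}. So the first, third, fourth and last terms of \eqref{Pi} integrate to $o(\omega k(8))$.

The only nonzero Christoffel symbol with two lower $\phi$ indices is $\Gamma^\sigma_{\phi\phi}=\frac23e^{-\sigma}$. Hence $\frac12\nabla^2U(\zeta,\zeta)=2WL^2\chi^2/r^2+o(\omega)$. Together with the sum that follows it in \eqref{Pi}, this gives
\[
\frac{WL^2\chi^2}{r^2}\,(2+1-4)+o(\omega)=-\frac{\omega L^2\chi^2}{r^2}+o(\omega).
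\]
The second term of \eqref{Pi} is $LN\omega\chi'^2+o(\omega)$. Using $\frac1{30}\le N\le1$ and $L\ge2$, we conclude that
\begin{equation}\label{final}
\Pi\le L\omega k(8)\Big[\int\Big(\chi'^2-\frac{2\chi^2}{r^2}\Big)dr+o(1)\Big],\qquad
T\le\frac{L\omega}{k(8)}\Big[30\int\chi^2dr+o(1)\Big].
\end{equation}

\emph{4. Negative directions.} The equation $\chi''+2\chi/r^2=0$ has the solution $\sqrt r\sin(\frac{\sqrt7}2\ln(r/r_0))$. Its consecutive zeros have ratio $e^{2\pi/\sqrt7}<12$. So each interval $(r_0,12r_0)$ supports a smooth $\chi$ for which the first integral in \eqref{final} is negative. Choose $m$ disjoint intervals of this kind in $(8,\infty)$. Far along the sequence, $\Pi\le-c_1^2k(8)^2\,T$ on the span of the corresponding fields, with $c_1>0$ depending only on $m$. Proposition~\ref{p:master} gives $m$ modes with $\lambda\ge c_1k(8)\ge c_1\cN(8)$. This contradicts the choice of the sequence.
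\end{proof}

A restriction on the charge ratio is necessary. For $|P|=|Q|$ the fields $r\,\delta\phi$ and $\sqrt L\rho_e(\chi_1-\chi_2)/2$ decouple from the rest in \eqref{Pi}. Their potential matrix is
\[
\frac N{r^2}\begin{pmatrix}L+2M/r&-2\sqrt L\rho_e/r\\-2\sqrt L\rho_e/r&L\end{pmatrix},
\]
which is nonnegative because $L\geq2$ and $M,r\ge\rho_e$. The remaining even-parity fields are a massive scalar \cite{Lobo} and the Einstein--Maxwell perturbations of Reissner--Nordstr\"om \cite{Moncrief}. Neither has growing modes.

\section{Conclusions}

We have constructed the two-charge black holes of dilaton $f(R)$-gravity for all nonzero charges, and proved that they are exponentially unstable when one charge is much smaller than the other. This happens for every $f$ in our class, however heavy the scalaron, and for every value of the larger charge. It affects the extremal solutions and a range of non-extremal ones whose ratio of largest to smallest entropy diverges as $P/Q\to0$. The claim of Ref.~\cite{Addazi} that extremal dyons are unstable thus holds in this regime, but for a different reason. The instability is driven by the angular separation of the two fluxes, while spherical perturbations of small energy keep the horizon radius near its extremal value.

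The results have some limits. The constant $c_*$ is not explicit. We treat \eqref{action} as an exact classical theory, and the instability is established where $f_R\gg1$, outside the range of a truncated $\alpha'$ expansion. Proposition~\ref{p:sph} controls the Einstein-frame radius, that is, the Wald entropy, and gives no pointwise bound on $f_R$ at a dynamical horizon.

It remains to locate the threshold in $|P/Q|$ and to find the nonlinear end state. Natural candidates are a black hole with the two fluxes concentrated in opposite hemispheres, or a splitting into separately charged constituents.

\begin{thebibliography}{99}
\bibitem{GM} G.~W.~Gibbons and K.~Maeda, Nucl.\ Phys.\ B {\bf 298} (1988) 741.
\bibitem{KLOPV} R.~Kallosh, A.~Linde, T.~Ort\'in, A.~Peet and A.~Van Proeyen, Phys.\ Rev.\ D {\bf 46} (1992) 5278 [hep-th/9205027].
\bibitem{Addazi} A.~Addazi, Int.\ J.\ Mod.\ Phys.\ A {\bf 32} (2017) 1750102 [arXiv:1610.04094].
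\bibitem{BH} R.~Bousso and S.~W.~Hawking, Phys.\ Rev.\ D {\bf 57} (1998) 2436.
\bibitem{NO} S.~Nojiri and S.~D.~Odintsov, Phys.\ Lett.\ B {\bf 735} (2014) 376 [arXiv:1405.2439].
\bibitem{Fang} Y.~Fang, Z.~Huang, H.~Miao and N.~K.~Singh, arXiv:1811.11547.
\bibitem{Kol} M.~Kolanowski, arXiv:1908.01716.
\bibitem{HW} C.~F.~E.~Holzhey and F.~Wilczek, Nucl.\ Phys.\ B {\bf 380} (1992) 447.
\bibitem{PRW} C.~N.~Pope, D.~O.~Rohrer and B.~F.~Whiting, arXiv:2405.11042.
\bibitem{Lobo} F.~S.~N.~Lobo and F.~Tello-Ortiz, arXiv:2610.11649.
\bibitem{AKU} Y.~Angelopoulos, C.~Kehle and R.~Unger, arXiv:2410.16234.
\bibitem{BS} J.~L.~Bl\'azquez-Salcedo, L.~M.~Gonz\'alez-Romero, F.~S.~Khoo, J.~Kunz and P.~Navarro Moreno, arXiv:2607.07208.
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D {\bf 46} (1992) 1453.
\bibitem{HS} M.~Heusler and N.~Straumann, Class.\ Quant.\ Grav.\ {\bf 9} (1992) 2177.
\bibitem{Moncrief} V.~Moncrief, Phys.\ Rev.\ D {\bf 10} (1974) 1057; {\bf 12} (1975) 1526.
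\bibitem{DST} A.~De Felice, T.~Suyama and T.~Tanaka, Phys.\ Rev.\ D {\bf 83} (2011) 104035.
\bibitem{Bartnik} R.~Bartnik, J.\ Diff.\ Geom.\ {\bf 37} (1993) 31.
\bibitem{JRR} A.~Jansen, A.~Rostworowski and M.~Rutkowski, arXiv:1909.04049.
\bibitem{GR} R.~Gannouji and Y.~Rodr\'iguez Baez, arXiv:2112.00109.
\bibitem{HKS} G.~T.~Horowitz, M.~Kolanowski and J.~E.~Santos, JHEP {\bf 01} (2023) 162.
\bibitem{Hayward} S.~A.~Hayward, Phys.\ Rev.\ D {\bf 53} (1996) 1938.
\bibitem{MST} H.~Motohashi, T.~Suyama and K.~Takahashi, Phys.\ Rev.\ D {\bf 94} (2016) 124021.
\bibitem{Zerilli} F.~J.~Zerilli, Phys.\ Rev.\ Lett.\ {\bf 24} (1970) 737.
\bibitem{KO} J.~B.~Keller, Comm.\ Pure Appl.\ Math.\ {\bf 10} (1957) 503; R.~Osserman, Pacific J.\ Math.\ {\bf 7} (1957) 1641.
\end{thebibliography}

\end{document}
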